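\documentclass[oneside,a4paper]{amsart}

\usepackage{amsmath,amssymb,amsthm,mathtools}
\usepackage{hyperref}

\newtheorem{theoremletter}{Theorem}
\renewcommand{\thetheoremletter}{\Alph{theoremletter}}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{prop}[theorem]{Proposition}
\numberwithin{equation}{section}

\DeclareMathOperator{\Ord}{Ord}
\DeclareMathOperator{\Ind}{Ind}
\DeclareMathOperator{\ind}{ind}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\Mod}{Mod}
\DeclareMathOperator*{\colim}{colim}
\newcommand{\HH}{\mathrm{H}}
\newcommand{\bbR}{\mathbb{R}}
\newcommand{\ZZ}{\mathbb{Z}}
\newcommand{\sm}{\mathrm{sm}}
\newcommand{\lf}[1]{#1\text{-}\mathrm{lf}}
\newcommand{\oP}{\overline{P}}
\newcommand{\oN}{\overline{N}}
\newcommand{\tX}{\widetilde{X}}
\newcommand{\fa}{\mathfrak{a}}

\title{An Elementary Computation of Derived Ordinary Parts}
\author{Claude}
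\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We give a short proof of the theorem of Hoff, Meier and Spie\ss{} which identifies, on locally admissible mod $p$ representations, the right derived functors of $\Ord_P^G$ with Emerton's higher ordinary parts.
Their comparison between small and parabolic induction is not needed.
We use instead that, on a graded module, a polynomial with constant term $1$ in an operator of degree one is injective.
\end{abstract}

\maketitle

\tableofcontents

\section{Introduction}

Let $G$ be the group of rational points of a connected reductive group over a finite extension $F$ of $\mathbb{Q}_p$, and let $P=MN$ and $\oP=M\oN$ be opposite parabolic subgroups.
Write $A_M$ for the maximal split torus in the centre of $M$, fix a compact open subgroup $N_0\subseteq N$, and put $M^+=\{m\in M \mid mN_0m^{-1}\subseteq N_0\}$.
If $V$ is a smooth $G$-representation over a commutative Noetherian ring $R$, then $M^+$ acts on $\HH^n(N_0,V)$ by Hecke operators.
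Emerton \cite{Em1,Em2} defines
\[
  \HH^n\Ord_P^G V \coloneqq \bigl(\Ind_{M^+}^M \HH^n(N_0,V)\bigr)^{\lf{A_M}},
\]
where the superscript selects the $A_M$-locally finite vectors.
For $n=0$ this is the functor $\Ord_P^G$ of ordinary parts, which on admissible representations is right adjoint to parabolic induction from $\oP$, see \cite{Em1,Vig}.

Hoff, Meier and Spie\ss{} computed the right derived functors $\bbR^n\Ord_P^G$, formed in the category of all smooth representations \cite[Theorem~A and Section~5]{HMS}.
The purpose of this note is to give a simpler proof of their result, in its full generality.

\begin{theoremletter}[\ref{thm-main}]\label{thm-A}
Suppose that $R$ is Artinian local with residue characteristic $p$.
For every complex $V^\bullet$ of smooth $G$-representations with locally admissible cohomology, bounded or not, and every $n\in\ZZ$, there are natural $M$-equivariant isomorphisms
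\[
  \bbR^n\Ord_P^G V^\bullet \;\cong\; \HH^n\Ord_P^G V^\bullet \;\cong\; \ind_{M^+}^M\HH^n(N_0,V^\bullet).
\]
\end{theoremletter}

The case of $\mathrm{PGL}_2(F)$ goes back to Spie\ss{} \cite{Spi}.
Emerton's original conjecture \cite[Conjecture~3.7.2]{Em2}, proved for $\mathrm{GL}_2(F)$ in \cite{EP}, concerns derived functors formed in the category of locally admissible representations. We do not address it.

The proof in \cite{HMS} rests on an isomorphism between a localization of $\ind_K^G\mathbf 1$ and a parabolically induced representation, where $K$ is a compact open subgroup with an Iwahori decomposition.
The isomorphism is obtained from an equivariant sheaf on $G/\oP$.
It yields a flatness statement, which allows $\bbR\Ord_P^G$ to be studied through compositions of derived functors.
We replace all of this by the following statement.
In it, $T_1,\dots,T_r$ are the Hecke operators on $X=\ind_K^G\mathbf 1$ attached to a basis $t_1,\dots,t_r$ of a lattice in $A_M$ consisting of contracting elements.

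\begin{theoremletter}[\ref{thm-regular}]\label{thm-B}
Let $f,h\in R[x]$ have constant term $1$ and let $1\le j\le r$.
Then $f(T_j)$ is injective on $X/\bigl(h(T_1)X+\dots+h(T_{j-1})X\bigr)$.
\end{theoremletter}

To prove this we regard $X$ as a space of functions on $Y=G/(K\cap\oP)$.
There the Hecke operators are push-forwards along right translations.
The space of all locally constant, compactly supported functions on $Y$ has a grading in which $T_j$ has degree one and the other $T_l$ have degree zero.
It then suffices to look at the component of lowest degree.

Theorem~\ref{thm-A} follows in a few lines.
The ordinary part is the submodule of vectors in $V^{N_0}$ that are killed by suitable polynomials in each of $t_1,\dots,t_r$.
We impose these $r$ conditions one at a time on an injective resolution.
By Theorem~\ref{thm-B} each step is a short exact sequence of complexes, and after inverting $t_1$ its third term is acyclic.
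This works over every Noetherian ring, provided that the representations $\ind_{M^+}^M\HH^n(N_0,V^\bullet)$ are $A_M$-locally finite (Proposition~\ref{prop-criterion}).
The hypotheses of Theorem~\ref{thm-A} serve only to verify this condition.
For that we use, as does \cite{HMS}, a finiteness result of Emerton, whose proof we recall.

Several ideas here have earlier sources.
The closest precedent for Theorem~\ref{thm-B} is due to Kohlhaase and Schraen \cite[Theorems~2.5 and~2.6]{KS}, see also \cite[Section~2.1]{SW}.
For split groups, they show that certain Hecke operators minus the identity form a Koszul-regular sequence on compact inductions from the Iwahori subgroup.
They too argue with a grading, which comes from a Cartan-type decomposition and is defined on a submodule.
Our grading is defined on a larger module instead, and is available for all $G$, $P$ and $K$.
The passage back from this larger module is a form of Jacquet's lemma \cite[Section~4.1]{Cas}.
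The idea of reducing Theorem~\ref{thm-A} to a property of the Hecke module $\ind_K^G\mathbf 1$ is taken from \cite{HMS}.
We use none of the results of that paper, and we do not reprove its comparison theorem or its results on second adjointness.

\section{Setup and Notation}

\subsection*{Smooth representations}

Throughout, $R$ is a commutative Noetherian ring, and $\Mod_R^{\sm}(H)$ is the category of smooth $R$-linear representations of a locally profinite group or monoid $H$.
A smooth representation of a group is \emph{admissible} if its invariants under each open subgroup are finitely generated over $R$.
It is \emph{locally admissible} if each vector generates an admissible subrepresentation.
For a central submonoid $S\subseteq H$, a vector $q$ is \emph{$S$-locally finite} if $R[S]q$ is finitely generated over $R$.
These vectors form a subrepresentation, denoted by $(-)^{\lf{S}}$.

For $Q\in\Mod_R^{\sm}(M^+)$ we put $\ind_{M^+}^MQ=R[M]\otimes_{R[M^+]}Q$.
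We write $\Ind_{M^+}^MQ$ for the smooth vectors, under right translation, in the space of functions $\varphi\colon M\to Q$ with $\varphi(m^+m)=m^+\varphi(m)$ for all $m^+\in M^+$ and $m\in M$.

\subsection*{Homological Algebra}

Every complex $V^\bullet$ in a Grothendieck abelian category has a quasi-isomorphism to a K-injective complex $I^\bullet$ with injective terms \cite[Tag~079P]{Stacks}.
We call $I^\bullet$ an \emph{injective resolution}.
For a left exact functor $\Phi$ we have $\bbR^n\Phi(V^\bullet)=\HH^n(\Phi I^\bullet)$.

Suppose that $\bbR^a\Phi$ vanishes on all objects for $a>c$.
Then any complex of $\Phi$-acyclic objects computes $\bbR\Phi$, and $\bbR^n\Phi(V^\bullet)$ depends only on the truncation of $V^\bullet$ to degrees $[n-c,n]$, see \cite[Tag~07K7]{Stacks}.
In particular, $\bbR^n\Phi(V^\bullet)$ has a finite filtration whose graded pieces are subquotients of the objects $\bbR^a\Phi(\HH^{n-a}(V^\bullet))$ with $0\le a\le c$.

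\subsection*{Algebraic Groups}

We keep the groups of the introduction, with $N_0$ arbitrary.
Let $r$ be the rank of $A_M$.
If $r=0$, then $P=G$ and all functors in Theorem~\ref{thm-A} reduce to $V^\bullet\mapsto\HH^n(V^\bullet)$. So we assume $r\ge1$.

Call $a\in A_M$ \emph{contracting} if $|\alpha(a)|<1$ for all weights $\alpha$ of $A_M$ on $\operatorname{Lie}N$.
Conjugation by $a^k$ then moves a given compact subset of $N$ into a given neighbourhood of $1$ for all $k\gg0$.
We fix elements $t_1,\dots,t_r\in A_M$ and compact open pro-$p$ subgroups $K_1\supseteq K_2\supseteq\cdots$ of $G$ as follows.
\begin{enumerate}
\item The $t_j$ are contracting, lie in $M^+$, and form a basis of a discrete cocompact subgroup $Z\cong\ZZ^r$ of $A_M$.
\item We have $K_i=N_0(K_i\cap\oP)$ and $t_j^{-1}(K_i\cap\oP)t_j\subseteq K_i\cap\oP$ for all $i$ and $j$.
\item We have $\bigcap_iK_i=N_0$.
\end{enumerate}
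These choices are standard, compare \cite[Lemma~3.4.1]{Em2}.
The contracting elements are cut out by a non-empty open cone, so (1) is achieved by taking large powers of $r$ independent ones.
By \cite[Proposition~1.4.4]{Cas}, the identity of $G$ has a neighbourhood basis $J_0\supseteq J_1\supseteq\cdots$ of compact open pro-$p$ subgroups, normal in $J_0$, such that $J_i=(J_i\cap N)(J_i\cap\oP)$ and $a^{-1}(J_i\cap\oP)a\subseteq J_i\cap\oP$ for all contracting $a$.
After conjugating the family by an element of $A_M$ and omitting finitely many $J_i$ with $i\geq 1$, we have $J_i\cap N\subseteq N_0\subseteq J_0$ for $i\ge1$.
Then $K_i=N_0J_i$ satisfies (2) and (3).

Let $Z^+$ be the monoid generated by the $t_j$, and put $b=t_1$.
Since $b$ is central in $M$ and $M=\bigcup_k b^{-k}M^+$, the functor $\ind_{M^+}^M$ is the localization $Q\mapsto Q[b^{-1}]$.

For $V\in\Mod_R^{\sm}(G)$, the Hecke action of $M^+$ on $V^{N_0}$ is the smooth action
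\[
  m\bullet v=\sum_{n\in N_0/mN_0m^{-1}}nmv,
\]
see \cite[Section~3.1]{Em1}.
We write $\HH^n(N_0,V^\bullet)$ for the derived functors of $(-)^{N_0}\colon\Mod_R^{\sm}(G)\to\Mod_R^{\sm}(M^+)$, and define $\HH^n\Ord_P^GV^\bullet$ by the formula in the introduction.
Restriction to $K_i$ preserves injectives, and $V^{N_0}=\bigcup_iV^{K_i}$ by (3).
So if $I^\bullet$ is an injective resolution of a single representation $V$, then
\begin{equation}\label{eq-colim}
  \HH^n(N_0,V)=\colim_i\HH^n\bigl((I^\bullet)^{K_i}\bigr)=\colim_i\HH^n(K_i,V).
\end{equation}
This is the usual continuous cohomology of $N_0$.
By universality of derived functors, its $M^+$-action is the Hecke action of \cite{Em2}.

\section{Polynomials in Hecke Operators on Small Induction}

Let $K$ be one of the groups $K_i$, and put $\oP_K=K\cap\oP$ and $Y=G/\oP_K$.
In this section we prove Theorem~\ref{thm-B} by working inside the space $\tX$ of locally constant, compactly supported functions $Y\to R$.

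Multiplication $N\times\oP\to G$ is an open embedding.
Hence so is the map $N\to Y$, $u\mapsto gu\oP_K$, for each $g\in G$.
For a compact open subgroup $U\subseteq N$, let $[g,U]\in\tX$ be the characteristic function of the image of $U$ under this map.
Thus $[g,N_0]$ is the characteristic function of $gK/\oP_K$.
The functions $[g,N_0]$ span a copy $X\subseteq\tX$ of $\ind_K^G\mathbf 1=R[G/K]$, and evaluation at $[1,N_0]$ identifies $\Hom_G(X,V)$ with $V^K$.

By (2), the monoid $Z^+$ acts on $Y$ from the right by $g\oP_K\cdot t=gt\oP_K$.
The fibre of $y\mapsto yt$ over $g\oP_K$ is $g\oP_Kt^{-1}/\oP_K$, which is finite because $\oP_K$ is compact and open in $\oP$.
For a function $\phi$ on $Y$ we can therefore define
\[
  (T_t\phi)(y)=\sum_{y't=y}\phi(y').
\]
These operators commute with $G$ and satisfy $T_tT_{t'}=T_{tt'}$.
We abbreviate $T_j=T_{t_j}$.

\begin{lemma}\label{lem-hecke}
Let $t\in Z^+$.
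\begin{enumerate}
\item[(a)] The operator $T_t$ preserves $\tX$, and each $\phi\in\tX$ satisfies $T_1^k\phi\in X$ for $k\gg0$.
\item[(b)] The operator $T_t$ preserves $X$. For $V\in\Mod_R^{\sm}(G)$, precomposition with $T_t$ on $\Hom_G(X,V)=V^K$ is the map $v\mapsto t\bullet v$. In particular, this map preserves $V^K$.
\end{enumerate}
\end{lemma}

\begin{proof}
The map $y\mapsto yt$ sends $gu\oP_K$ to $gt(t^{-1}ut)\oP_K$.
It thus maps the support of $[g,U]$ bijectively onto that of $[gt,t^{-1}Ut]$, so
\begin{equation}\label{eq-push}
  T_t[g,U]=[gt,t^{-1}Ut].
\end{equation}
The space $Y$ is the disjoint union of the open sets $gK/\oP_K\cong N_0$, and the groups $b^kN_0b^{-k}$ form a neighbourhood basis of $1$ in $N_0$.
So for $k\gg0$, a given $\phi\in\tX$ is a linear combination of functions $[g,b^kN_0b^{-k}]$.
Now (a) follows from \eqref{eq-push}.

The group $t^{-1}N_0t$ is the disjoint union of the cosets $t^{-1}ntN_0$ with $n\in N_0/tN_0t^{-1}$.
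Hence \eqref{eq-push} gives $T_t[g,N_0]=\sum_n[gnt,N_0]$, which proves (b).
\end{proof}

\begin{lemma}\label{lem-degree}
For $1\le j\le r$ there is a locally constant function $d_j\colon Y\to\ZZ$ such that $d_j(yt_j)=d_j(y)+1$ and $d_j(yt_l)=d_j(y)$ for $l\ne j$.
\end{lemma}

\begin{proof}
The map $G\to G/\oP$ has continuous sections over the translates of the open set $N\oP/\oP$.
As $G/\oP$ is profinite, it has a continuous global section $s$.
Let $\mu(g)$ be the image in $M$ of $s(g\oP)^{-1}g\in\oP$, and let $M_K$ be the image of $\oP_K$ in $M$.
Then $\mu$ induces a continuous $Z^+$-equivariant map from $Y$ to the discrete set $M/M_K$.

The group $Z$ is central, discrete and torsion-free, and $M_K$ is compact. So $Z$ acts freely on $M/M_K$.
A choice of orbit representatives gives a $Z$-equivariant map $M/M_K\to Z\cong\ZZ^r$.
Let $d_j$ be the $j$-th coordinate of the composite $Y\to\ZZ^r$.
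\end{proof}

\begin{theorem}\label{thm-regular}
Let $f,h\in R[x]$ have constant term $1$, let $1\le j\le r$, and let $\fa\subseteq R[T_1,\dots,T_r]$ be the ideal generated by $h(T_1),\dots,h(T_{j-1})$.
Then $f(T_j)$ is injective on $X/\fa X$.
\end{theorem}

\begin{proof}
Let $\tX_k\subseteq\tX$ consist of the functions supported in $d_j^{-1}(k)$.
Since supports are compact, $\tX=\bigoplus_{k\in\ZZ}\tX_k$.
For this grading $T_j$ has degree one, and $T_1,\dots,T_{j-1}$ have degree zero.
Thus $\tX/\fa\tX$ is graded as well.
Applying $f(T_j)$ to a non-zero element of this quotient does not change its lowest non-zero component.
So $f(T_j)$ is injective on $\tX/\fa\tX$.

It remains to show that $X\cap\fa\tX=\fa X$.
For $j=1$ we have $\fa=0$, so let $j>1$ and $\phi\in X\cap\fa\tX$.
Lemma~\ref{lem-hecke}(a) gives $T_1^k\phi\in\fa X$ for some $k$.
But $T_1$ is invertible modulo $\fa$, because $h(T_1)\in\fa$ and $h(0)=1$.
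Hence $\phi\in\fa X$.
\end{proof}

\section{\texorpdfstring{The Right Derived Functors of $\Ord_P^G$}{The Right Derived Functors of Ord}}

\subsection{A Criterion over Noetherian Rings}

Let $\Sigma\subseteq R[x]$ be the multiplicative set of monic polynomials with constant term $1$, and put $\Sigma_j=\{f(t_j)\mid f\in\Sigma\}\subseteq R[Z^+]$.
For $Q\in\Mod_R^{\sm}(M^+)$ and $0\le j\le r$, define the $M^+$-subrepresentation
\[
  \Gamma_jQ=\{q\in Q\mid h(t_1)q=\dots=h(t_j)q=0\text{ for some }h\in\Sigma\}.
\]
We write $\Gamma=\Gamma_r$.
We have $\Gamma_0Q=Q$.
Since $\Sigma$ is multiplicative, $\Gamma_jQ$ is the kernel of the localization map $\Gamma_{j-1}Q\to\Sigma_j^{-1}\Gamma_{j-1}Q$.

The next lemma merely rewrites the definition of ordinary parts.

\begin{lemma}\label{lem-gamma}
Let $Q\in\Mod_R^{\sm}(M^+)$.
\begin{enumerate}
\item[(a)] The element $b$ acts bijectively on $\Gamma Q$. Thus $\Gamma Q$ is a smooth $M$-representation, and $\Gamma Q\to Q[b^{-1}]$ is injective.
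\item[(b)] If $Q$ is a smooth $M$-representation, then $\Gamma Q=Q^{\lf{Z}}=Q^{\lf{A_M}}$.
\item[(c)] Evaluation at $1$ is an $M$-equivariant isomorphism $(\Ind_{M^+}^MQ)^{\lf{A_M}}\cong\Gamma Q$.
\end{enumerate}
\end{lemma}

\begin{proof}
Part (a) holds because $x$ is a unit in $R[x]/(h)$ for $h\in\Sigma$.

For (b), note that $R[x]/(h)$ is also finite over $R$, so $\Gamma Q\subseteq Q^{\lf{Z}}$.
Conversely, let $t$ be an automorphism of a finitely generated $R$-module.
By Cayley--Hamilton there are monic $u,v\in R[x]$ with $u(t)=0=v(t^{-1})$.
With $e=\deg v$, the polynomial $x^{e+1}u(x)+x^ev(x^{-1})$ lies in $\Sigma$ and kills $t$.
Applying this to each $t_j$ gives $Q^{\lf{Z}}\subseteq\Gamma Q$.
Finally, $Z$ and the open stabilizer of a vector generate a subgroup of finite index in $A_M$, so $Q^{\lf{Z}}=Q^{\lf{A_M}}$.

By (b), the left side of (c) is $\Gamma\Ind_{M^+}^MQ$.
As $t_j$ is central, $(t_j\varphi)(m)=t_j(\varphi(m))$.
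So any $\varphi\in\Gamma\Ind_{M^+}^MQ$ takes values in the $M$-representation $\Gamma Q$.
Choosing $k$ with $b^km\in M^+$, we get $b^k\varphi(m)=b^km\varphi(1)$, that is, $\varphi(m)=m\varphi(1)$.
Hence $q\mapsto(m\mapsto mq)$ is an $M$-equivariant inverse to evaluation at $1$.
\end{proof}

\begin{lemma}\label{lem-divisible}
Let $I\in\Mod_R^{\sm}(G)$ be injective, and let $Q=I^{N_0}$.
For $1\le j\le r$ the sequence
\[
  0\longrightarrow\Gamma_jQ\longrightarrow\Gamma_{j-1}Q\longrightarrow\Sigma_j^{-1}\Gamma_{j-1}Q\longrightarrow0
\]
is exact.
\end{lemma}

\begin{proof}
It suffices to show that $f(t_j)$ is surjective on $\Gamma_{j-1}Q$ for all $f\in\Sigma$.
Let $v\in\Gamma_{j-1}Q$.
Choose $K=K_i$ fixing $v$, and $h\in\Sigma$ such that $h(t_1),\dots,h(t_{j-1})$ kill $v$.
By Lemma~\ref{lem-hecke}(b), $v$ corresponds to a $G$-map $\alpha\colon X/\fa X\to I$, with $\fa$ as in Theorem~\ref{thm-regular}.
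By that theorem and the injectivity of $I$, there is a $G$-map $\beta\colon X/\fa X\to I$ with $\alpha=\beta\circ f(T_j)$.
The vector $w\in I^K$ corresponding to $\beta$ lies in $\Gamma_{j-1}Q$ and satisfies $f(t_j)w=v$.
\end{proof}

\begin{prop}\label{prop-criterion}
Let $V^\bullet$ be a complex of smooth $G$-representations such that $\ind_{M^+}^M\HH^n(N_0,V^\bullet)$ is $A_M$-locally finite for all $n$.
Then, for all $n$, there are natural $M$-equivariant isomorphisms
\[
  \bbR^n\Ord_P^GV^\bullet\xrightarrow{\ \sim\ }\HH^n\Ord_P^GV^\bullet\xrightarrow{\ \sim\ }\ind_{M^+}^M\HH^n(N_0,V^\bullet).
\]
\end{prop}

\begin{proof}
Let $I^\bullet$ be an injective resolution of $V^\bullet$.
Put $C=(I^\bullet)^{N_0}$ and $C_j=(\Gamma_jC)[b^{-1}]$.
Then $\HH^n(C_0)=\ind_{M^+}^M\HH^n(N_0,V^\bullet)$, and $C_r=\Gamma C=\Ord_P^GI^\bullet$ by Lemma~\ref{lem-gamma}.
By hypothesis and Lemma~\ref{lem-gamma}(b), we have $\Sigma_j^{-1}\HH^n(C_0)=0$ for all $j$ and $n$.

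We show by induction on $j$ that $C_j\to C_0$ is a quasi-isomorphism.
Inverting $b$ in Lemma~\ref{lem-divisible} gives an exact sequence of complexes
\[
  0\longrightarrow C_j\longrightarrow C_{j-1}\longrightarrow\Sigma_j^{-1}C_{j-1}\longrightarrow0.
\]
By induction, the third term has cohomology $\Sigma_j^{-1}\HH^n(C_{j-1})\cong\Sigma_j^{-1}\HH^n(C_0)=0$.
So $C_j\to C_{j-1}$ is a quasi-isomorphism, which completes the induction.

For $j=r$ we find that the composite of the natural $M$-equivariant maps
\[
  \HH^n(\Gamma C)\longrightarrow\Gamma\HH^n(C)\longrightarrow\HH^n(C)[b^{-1}]
\]
is bijective.
The second map is injective by Lemma~\ref{lem-gamma}(a), so both are bijective.
The middle term is $\HH^n\Ord_P^GV^\bullet$ by Lemma~\ref{lem-gamma}(c).
\end{proof}

\subsection{Locally Admissible Cohomology}

Now let $R$ be Artinian local, with maximal ideal $\mathfrak m$ and residue field $\kappa$ of characteristic $p$.
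It remains to check the hypothesis of Proposition~\ref{prop-criterion}.
The arguments for this are standard.
For finite $\kappa$ the finiteness in the next lemma is \cite[Lemma~3.4.4]{Em2}. We recall the proof in order to cover every $\kappa$.

\begin{lemma}\label{lem-finite}
Let $K$ be one of the $K_i$, and let $V$ be an admissible smooth $K$-representation.
Then every quotient of $V$ is admissible, and $\HH^n(K,V)$ is finitely generated over $R$.
\end{lemma}

\begin{proof}
For a uniform open normal subgroup $K'\subseteq K$, the graded ring of $\mathbb F_p[[K']]$ for the filtration by powers of the augmentation ideal is a polynomial ring in finitely many variables \cite[Theorem~7.24]{DDMS}.
By base change the same holds for $\kappa[[K']]$, so $\kappa[[K']]$ and $\kappa[[K]]$ are Noetherian.
Filtering by the powers of $\mathfrak m$ shows that $\Lambda=R[[K]]$ is Noetherian.

Let $E$ be the injective hull of $\kappa$ over $R$. It has finite length, and we put $(-)^\vee=\Hom_R(-,E)$.
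The representation $\mathcal E$ of locally constant functions $K\to E$ is injective and admissible, with $\mathcal E^K=E$ and $\mathcal E^\vee=\Lambda$.
Choose an embedding $V^K\to E^m$ and extend it $R$-linearly to $V$.
By Frobenius reciprocity we obtain a $K$-map $V\to\mathcal E^m$.
Its kernel has no non-zero $K$-invariants, and so vanishes because $K$ is pro-$p$ and $p$ is nilpotent in $R$.

It follows that $V^\vee$ is finitely generated over $\Lambda$.
If $W$ is a quotient of $V$, then so is the submodule $W^\vee\subseteq V^\vee$.
For every open normal subgroup $U\subseteq K$, its quotient $(W^U)^\vee$ is then finitely generated over $R[K/U]$, so $W^U$ has finite length.
Thus $W$ is admissible.

In particular $\mathcal E^m/V$ is admissible.
Iterating, we get an injective resolution of $V$ by finite powers of $\mathcal E$.
Its $K$-invariants are finite powers of $E$, which gives the second claim.
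\end{proof}

\begin{lemma}\label{lem-lf}
If $V^\bullet$ is a complex of smooth $G$-representations with locally admissible cohomology, then each $\HH^n(N_0,V^\bullet)$ is $Z^+$-locally finite.
\end{lemma}

\begin{proof}
First let $V$ be an admissible representation.
Then \eqref{eq-colim} is a colimit of $R[Z^+]$-modules by Lemma~\ref{lem-hecke}(b), and these are finitely generated over $R$ by Lemma~\ref{lem-finite}.
This proves the claim for $V$.

Finite sums of admissible subrepresentations are admissible by Lemma~\ref{lem-finite}, so a locally admissible representation is a filtered union of admissible ones.
As $\HH^n(N_0,-)$ commutes with filtered colimits, the claim holds for locally admissible representations.

Finally, $N_0$ is a torsion-free compact $p$-adic Lie group, so it has finite $p$-cohomological dimension \cite[Corollaire~1]{Ser}.
Hence $\HH^n(N_0,V^\bullet)$ is the usual hypercohomology, and it has a finite $M^+$-stable filtration by subquotients of the modules $\HH^a(N_0,\HH^{n-a}(V^\bullet))$.
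Local finiteness passes to subquotients and extensions, since $R[Z^+]$ is Noetherian.
\end{proof}

\begin{theorem}\label{thm-main}
Let $V^\bullet$ be a complex of smooth $G$-representations with locally admissible cohomology.
For all $n\in\ZZ$ there are natural $M$-equivariant isomorphisms
\[
  \bbR^n\Ord_P^GV^\bullet\;\cong\;\bigl(\Ind_{M^+}^M\HH^n(N_0,V^\bullet)\bigr)^{\lf{A_M}}\;\cong\;\ind_{M^+}^M\HH^n(N_0,V^\bullet).
\]
\end{theorem}

\begin{proof}
By Lemma~\ref{lem-lf}, the $M$-representation $\HH^n(N_0,V^\bullet)[b^{-1}]$ is a union of $Z^+$-stable $R$-submodules of finite length.
On each of them the $t_j$ act injectively, hence bijectively.
So this representation is $Z$-locally finite, and therefore $A_M$-locally finite by Lemma~\ref{lem-gamma}(b).
Now apply Proposition~\ref{prop-criterion}.
\end{proof}

\end{document}
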